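\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\h}{\hslash}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\kk}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Duflo's Theorem for Poisson Groups of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Poisson formal group or an affine Poisson group scheme over a field of characteristic zero, with no finiteness assumption. We prove that, for every Drinfeld associator, the center of the Etingof--Kazhdan quantization of $G$ is isomorphic as an algebra to the Poisson center with scalars extended to formal power series. This removes the hypothesis of finite dimension from a theorem of Brochier. The traces which make up the Duflo element may diverge in this setting, and we replace that element by a character constructed from the structure theory of Manin pairs. As an application we obtain Duflo's theorem for linearly compact Lie algebras.
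\end{abstract}

\subjclass[2020]{17B37, 17B62, 53D55}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero and $G$ a Poisson group over $\kk$, so that the algebra of functions $\cO(G)$ is a Poisson Hopf algebra. Given a Drinfeld associator $\Phi$, the construction of Etingof--Kazhdan~\cite{EK1,EK2} deforms it into a Hopf algebra $\cO_\h(G)$ over $\kk[[\h]]$. We use this construction in the form due to \v{S}evera~\cite{Se,PS}, see also~\cite[Remark~3.15]{Br}. Brochier's theorem~\cite{Br} states that, when $G$ is finite-dimensional, the center of $\cO_\h(G)$ is a trivial deformation of the Poisson center of $\cO(G)$. For the dual of a Lie algebra this is the theorem of Duflo~\cite{Du}.

The quantization itself makes sense in any dimension. We consider the following three classes of Poisson groups.
\begin{itemize}
\item[(a)] The formal group whose Lie bialgebra is an arbitrary Lie bialgebra $\mf g$. Here $\cO(G)=U(\mf g)^*$, with the topology of pointwise convergence.
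\item[(b)] The formal group whose cotangent Lie bialgebra is an arbitrary Lie bialgebra $\mf l$. Here $\cO(G)=\prod_n S^n(\mf l)$, with the adic topology.
\item[(c)] Any affine Poisson group scheme. Here $\cO(G)$ is an arbitrary Poisson Hopf algebra.
\end{itemize}
The first two classes agree in finite dimension. Our main result is the following (Theorem~\ref{thm:main} below).

\begin{thm}\label{thm:intro}
Let $G$ be a Poisson group of type {\rm (a)}, {\rm (b)} or {\rm (c)}, let $Z$ be the Poisson center of $\cO(G)$, and let $\Phi$ be any Drinfeld associator. The center of $\cO_\h(G)$ is isomorphic to $Z[[\h]]$ as a $\kk[[\h]]$-algebra. The isomorphism can be chosen to be the identity modulo $\h$ and, in cases {\rm (a)} and {\rm (b)}, to be a homeomorphism.
\end{thm}

A linearly compact Lie algebra $\mf a$ is the dual of a Lie coalgebra. Examples are formal current algebras, Lie algebras of formal vector fields, and products of finite-dimensional Lie algebras. Let $\widehat S(\mf a)$ be the direct sum of the completed symmetric powers of $\mf a$, and $\widehat U(\mf a)$ the corresponding completion of its enveloping algebra. Case (a) gives:

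\begin{cor}\label{cor:intro}
For every linearly compact Lie algebra $\mf a$ there is an isomorphism of filtered algebras
\[
\widehat S(\mf a)^{\mf a}\cong \widehat U(\mf a)^{\mf a}.
\]
\end{cor}

Finite dimension enters the earlier proofs through traces. Kontsevich points out in~\cite[Section~8.3.5]{Ko} that for this reason his proof of Duflo's theorem does not apply to infinite-dimensional Lie algebras. The proof in~\cite{Br} modifies the coevaluation by an element built from the Kontsevich integral of the unknot, and requires a dualizable Lie bialgebra. The divergence is real. Let $\mf a$ be a countable product of copies of $\mf{sl}_2$, with Casimir elements $c_i$. The Duflo map adds the same nonzero constant to each $c_i$, so it is not defined on the invariant $\sum_i c_i$. Thus Theorem~\ref{thm:intro} is not a limit of the finite-dimensional statement.

Our proof uses neither a coevaluation nor a Duflo element. Let $\mf d=\mf g\oplus\mf l$ be the double. A graphical argument in the spirit of~\cite{Br} identifies the center with the invariants of a commutative $\mf d$-equivariant deformation of an algebra $B$ of functions on the formal group. Such a deformation is trivial as soon as the evaluation at the identity lifts to an $\mf l$-invariant character. We construct a subalgebra $\mf l\subset\mf p\subset\mf d$ along which $\mf l$ acts semisimply, and show that the deformed product can be restricted to the orbit of $\mf p$. If Taylor coefficients along this orbit have finite rank, the character is then obtained from complete reducibility. This finiteness always holds in cases (b) and (c). In case (a) it holds when $\mf l$ has no finite-dimensional simple ideal, and we show that these ideals split off.

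Two ideas are borrowed from other subjects. The ideal of elements with a large centralizer is a variant of the $\Delta$-methods of Bergen--Passman~\cite{BP}. The principle that a graded algebra with enough derivations is a polynomial algebra is used by Erman--Sam--Snowden~\cite{ESS}.

The isomorphism we construct depends on choices. Since it relies on the structure theory of Lie algebras over a field, we make no claim for Lie bialgebras in other symmetric monoidal categories. On the other hand, the argument treats all associators alike, whereas the normalization of duals used in~\cite{Br} requires an even one (Remark~\ref{rmk:even}).

\section{Poisson groups}

In case (a) put $\mf l=\mf g^*$. In case (c) let $\mf l$ be the cotangent Lie bialgebra at the identity, and in cases (b) and (c) put $\mf g=\mf l^*$. Thus one of $\mf g$, $\mf l$ is discrete and the other is its linearly compact dual. We write $x_i\in\mf g$ and $\xi^i\in\mf l$ for a basis of the former and the dual topological basis of the latter. The double $\mf d=\mf g\oplus\mf l$ is a topological Lie algebra with an invariant symmetric form $\langle\ ,\ \rangle$, which identifies $\mf d$ with its continuous dual.

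More generally, a \emph{Manin pair} $(\mf d,\mf l)$ is a Lie algebra with a nondegenerate invariant symmetric form and a subalgebra $\mf l=\mf l^\perp$. We attach to it the module
\[
M=U(\mf d)/U(\mf d)\mf l,
\]
with generator $\one$ and PBW filtration $M_{\le d}$. It is a cocommutative coalgebra, so $M^*$ is a commutative algebra on which $\mf d$ acts by the derivations $(y\phi)(m)=-\phi(ym)$. The antipode of $U(\mf d)$ is denoted by $S$.

For the double, $M\cong U(\mf g)$. Let $A$ be the algebra of functions on the formal group of $\mf g$. In case (a) this is $M^*$. In cases (b) and (c) it is the subalgebra $\prod_nS^n(\mf l)\subset M^*$ of those functionals which are continuous on each $M_{\le d}$.

The double acts on $\cO(G)$ by derivations, $\mf g$ through invariant vector fields and $\mf l$ through the dressing action~\cite{STS}. The formulas and their verification involve only the Poisson Hopf structure, so they hold in any dimension. In cases (a) and (b) this is the action on $A=\cO(G)$. In case (c), every function lies in a finite-dimensional $\mf g$-submodule and is killed by an open subspace of $\mf g$. The Poisson bracket is
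\begin{equation}\label{eq:bracket}
\{f,g\}=\sum_i(\xi^if)(x_ig).
\end{equation}
The $\xi^if$ are therefore the coefficients of the Hamiltonian vector field of $f$ in the invariant frame, and the Poisson center is $\cO(G)^{\mf l}$.

We call a Manin pair \emph{compact} if $\mf d$ is a topological Lie algebra, $\mf l$ is open and linearly compact, and the form identifies $\mf l$ with $(\mf d/\mf l)^*$. Examples are the double in case (a) and all finite-dimensional pairs. In a compact pair, $V^{\perp\perp}$ is the closure $\overline V$ of a subspace $V$, and the orthogonal of an open subspace is finite-dimensional modulo any open subspace. There is an isotropic complement to $\mf l$, which we still use to define dual bases $x_i$, $\xi^i$. A vector in a $\mf d$-module is \emph{smooth} if its annihilator is open. The smooth vectors form a submodule, and $M$ is a smooth module.

\section{The quantization of $G$}

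\subsection{The Drinfeld category}

For a compact pair, let $\cA$ be the category of smooth $\mf d$-modules, with spaces of morphisms $\Hom_{\mf d}(V,W)[[\h]]$. In cases (b) and (c) we use instead modules with a complete decreasing filtration $V_d$ such that $\mf lV_d\subset V_d$, $\mf gV_{d+1}\subset V_d$, and each vector is sent into any given $V_d$ by an open subspace of $\mf g$. Tensor products are then completed, and $A$ and $\cO(G)$ are objects of $\cA$.

In both settings the canonical element
\[
t=\sum_i x_i\ot\xi^i+\xi^i\ot x_i
\]
acts on tensor products, independently of the choice of bases. By~\cite{Dr}, $\cA$ is braided monoidal, with associativity constraint $\Phi(\h t_{12},\h t_{23})$ and braiding $\beta$ equal to the flip composed with $e^{\h t/2}$. We write
\[
\Theta=(\Phi^{2,3,4})^{-1}\Phi^{1,2,34}\colon\ (V_1\ot V_2)\ot(V_3\ot V_4)\longrightarrow V_1\ot\big((V_2\ot V_3)\ot V_4\big).
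\]
The coefficient of $\h^n$ in $\Theta$ is a polynomial of degree $n$ in the $t_{ij}$. Recall that $\Phi$ is group-like, and that $\bar\Phi(X,Y)=\Phi(-X,-Y)$ is again an associator. Since $S\ot S$ fixes $t$, applying $S$ in each factor reverses words in the $t_{ij}$, and so sends $\Phi$ to $\bar\Phi^{-1}$. Hence
\begin{equation}\label{eq:bar}
S^{\ot4}(\Theta_\Phi^{-1})=\Theta_{\bar\Phi}.
\end{equation}

\begin{lem}\label{lem:comm}
The product $\star$ of a commutative algebra in $\cA$ is commutative and associative in the ordinary sense.
\end{lem}

\begin{proof}
We have $\star\circ e^{\h t}=\star\circ\beta^2=\star$. So $\star\circ t=0$, and $\star$ is commutative. Put $\mu=\star\circ(\id\ot\star)$, so that $\mu\Phi=\star\circ(\star\ot\id)$. Then $\mu t_{23}=0$ and $\mu\Phi t_{12}=0$. Sorting the words in $\Phi t_{12}$ by their first letter gives $\mu t_{12}(1+O(\h))=0$. Hence $\mu t_{12}=0$ and $\mu\Phi=\mu$.
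\end{proof}

\subsection{Quantization of $G$}

For a compact pair, $t$ kills $\one\ot\one$, so $M$ with its usual coproduct $\Delta$ is a cocommutative coalgebra in $\cA$. In case (a), $\cO_\h(G)$ is the space of $\mf g$-invariant bilinear forms on $M$, extended to $\kk[[\h]]$. Its product is the transpose of the coproduct of the braided tensor product $M\ot M$. This is the dual of the quantization of $\mf g$ in~\cite{Se}.

In cases (b) and (c), \eqref{eq:bracket} shows that $\cO(G)$ and $A$ are commutative algebras in $\cA$, whose products we denote by $m$. As in~\cite{Br},
\[
\cO_\h(G)=(\cO(G)\hot A)^{\mf g}[[\h]],
\]
with the product induced by the braided tensor product of algebras. We refer to~\cite{Se,PS} for the coproduct, which plays no role here.

In all cases a $\mf g$-invariant element is a $\mf g$-linear map $M\to\cO(G)$. Evaluation at $\one$ identifies $\cO_\h(G)$ with $\cO(G)[[\h]]$, and the commutator is $\pm\h\{\ ,\ \}+O(\h^2)$. The map is $\mf d$-linear exactly when its value at $\one$ is $\mf l$-invariant. From now on we identify the Poisson center $Z$ with the space of $\mf d$-invariant elements.

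\begin{prop}\label{prop:center}
The center of $\cO_\h(G)$ is the subspace $Z[[\h]]$. The product of $z,w\in Z$ is
\begin{align}
z\star w&=z\circ(\id\ot w\ot\id)\circ\Theta\circ(\Delta\ot\Delta)&&\text{in case {\rm (a)},}\label{eq:caps}\\
z\star w&=(m\ot m)\,\Theta^{-1}(z_{14}w_{23})&&\text{in cases {\rm (b)} and {\rm (c)}.}\label{eq:cups}
\end{align}
\end{prop}

\begin{proof}
Consider case (a), and omit associativity constraints. The coproduct of $M\ot M$ is $D=\beta_{23}(\Delta\ot\Delta)$. By cocommutativity it also equals $\beta_{23}\beta_{12}(\Delta\ot\Delta)$ and $\beta_{23}\beta_{34}(\Delta\ot\Delta)$. An element $w\in Z$ is a morphism $M\ot M\to\kk$ in $\cA$, so naturality of the braiding gives
\[
(w\ot\id\ot\id)D=(\id\ot w\ot\id)(\Delta\ot\Delta)=(\id\ot\id\ot w)D.
\]
Composing with any $\mf g$-invariant form shows that $w$ is central, and gives~\eqref{eq:caps}. The other cases follow by reversing all arrows.

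Conversely, a central element is Poisson central modulo $\h$. Subtracting an element of $Z$ and dividing by $\h$ gives another central element, and we iterate.
\end{proof}

\subsection{A product on smooth functions}

Let $(\mf d,\mf l)$ be any compact pair. We put $Z=\Hom_{\mf d}(M\ot M,\kk)$ and define $\star$ on $Z[[\h]]$ by~\eqref{eq:caps}. Let $B\subset M^*$ be the subalgebra of smooth vectors. Writing $\Theta=\sum a_1\ot a_2\ot a_3\ot a_4$ and $\Delta v=\sum v_{(1)}\ot v_{(2)}$, define for $\phi,\psi\in B$ and $v\in M$
\begin{equation}\label{eq:star}
(\phi\star\psi)(v)=\sum\phi\big(S(a_1)a_4v_{(2)}\big)\,\psi\big(S(a_2)a_3v_{(1)}\big).
\end{equation}
That is, we apply $\Theta$ to $\phi\ot\psi\ot\Delta v$, and pair the outer factors and the inner factors. The sum is finite at each order in $\h$. We write $\star=\sum_n\h^n\star_n$.

\begin{prop}\label{prop:B}
Formula~\eqref{eq:star} defines a commutative, associative and unital deformation of $B$, on which $\mf d$ acts by derivations. The map $z\mapsto z(\one,\cdot)$ is an isomorphism from $(Z[[\h]],\star)$ to $(B^{\mf l}[[\h]],\star)$.
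\end{prop}

\begin{proof}
The pairing $e\colon B\ot M\to\kk$ induces bijections $\Hom_\cA(V,B)\cong\Hom_\cA(V\ot M,\kk)$. Thus $B$ is the internal dual of the coalgebra $M$, hence an algebra in $\cA$, and~\eqref{eq:star} is its product. Let $e^{(2)}=e(\id\ot e\ot\id)$. By naturality, both $e^{(2)}\beta_{12}$ and $e^{(2)}\beta_{34}$ equal $(e\ot e)\beta_{23}^{-1}$. So $B$ is commutative in $\cA$, and Lemma~\ref{lem:comm} applies.

Each $z\in Z$ is $e(\hat z\ot\id)$ for a unique morphism $\hat z\colon M\to B$, and $\hat z$ is determined by the arbitrary $\mf l$-invariant element $\hat z(\one)$. Since $\Theta$ is natural and $\Delta\one=\one\ot\one$, formula~\eqref{eq:caps} gives $(z\star w)(\one,\cdot)=\hat z(\one)\star\hat w(\one)$.
\end{proof}

\section{The reductive part of a Manin pair}

This section gives a criterion for the triviality of such a deformation. By the nilradical of a finite-dimensional Lie algebra we mean its largest nilpotent ideal. It consists of the ad-nilpotent elements of the radical, and every derivation maps the radical into it~\cite{Bo}.

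\begin{lem}\label{lem:radical}
Let $(\mf d,\mf l)$ be a finite-dimensional Manin pair, and let $\mf r$ and $\mf n$ be the radical and the nilradical of $\mf l$. Then $\mf n^\perp$ is a subalgebra of $\mf d$, and $\mf r$ is an ideal of $\mf n^\perp$.
\end{lem}

\begin{proof}
We may assume that $\kk$ is algebraically closed. We first show that $\mf r^\perp$ is a subalgebra. Choose $\mf u\subset\mf r$ maximal such that $\mf u^\perp$ is a subalgebra. Then $\mf u$ is an ideal of $\mf u^\perp$, and we pass to the pair $(\mf u^\perp/\mf u,\mf l/\mf u)$. We may thus assume that no nonzero subspace of $\mf r$ has a subalgebra as its orthogonal, and must prove that $\mf r=0$.

If $\mf i$ is an ideal of $\mf d$, then $(\mf l\cap\mf i)^\perp=\mf l+\mf i^\perp$ is a subalgebra. So $\mf l\cap\mf i=0$ whenever it is solvable. In particular $\mf l$ meets the radical of $\mf d$ trivially. Let $\pi\colon\mf d\to\mf s$ be a simple quotient. Then $\mf i=(\ker\pi)^\perp$ is a minimal ideal, so it is abelian or simple. If it is simple, the form restricts to a nonzero multiple of its Killing form, and the isotropic subalgebra $\mf l\cap\mf i$ is solvable by Cartan's criterion. In both cases $\mf l\cap\mf i=0$, which means that $\pi(\mf l)=\mf s$. Hence $\pi(\mf r)=0$ for every $\pi$. So $\mf r$ lies in the radical of $\mf d$, and is zero.

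Return to the original pair. As $\mf l/\mf n$ is reductive, $\mf n^\perp=\mf r^\perp+\mf z$ with $\mf z=(\mf n+[\mf l,\mf l])^\perp$. An element of $\mf z$ normalizes $\mf l$, since it is orthogonal to $[\mf l,\mf l]$. It therefore maps $\mf r$ into $\mf n$, and so normalizes $\mf r$, $\mf n$ and $\mf n^\perp$. Since $\mf r^\perp$ is a subalgebra normalizing $\mf r$, both claims follow.
\end{proof}

Now let $(\mf d,\mf l)$ be any Manin pair. Fix a nonempty directed family $\cE$ of subalgebras $\mf e\supset\mf l$ with $\dim\mf e/\mf l<\infty$. For each of them, $(\mf e/\mf e^\perp,\mf l/\mf e^\perp)$ is a finite-dimensional Manin pair. Let $\mf r_{\mf e},\mf n_{\mf e}\subset\mf l$ be the preimages of the radical and of the nilradical of $\mf l/\mf e^\perp$. They decrease as $\mf e$ grows. Put
\[
\mf r=\bigcap_{\mf e}\mf r_{\mf e},\qquad\mf n=\bigcap_{\mf e}\mf n_{\mf e},\qquad\mf p=\bigcup_{\mf e}\mf n_{\mf e}^\perp,\qquad N=U(\mf p)\one\subset M.
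\]
Then $\mf p^\perp=\mf n$. By Lemma~\ref{lem:radical}, $\mf p$ is a subalgebra, and $\mf r_{\mf e}$ kills $U(\mf n_{\mf e}^\perp)\one$. So $\mf r$ kills $N$, and \emph{$N$ is a sum of finite-dimensional simple $\mf l$-modules}. The Lie algebras $\mf l/\mf n_{\mf e}$ are reductive, so
\begin{equation}\label{eq:red}
\varprojlim\mf l/\mf r_{\mf e}=\prod_i\mf s_i,\qquad(\mf p/\mf l)^*=\varprojlim\mf l/\mf n_{\mf e}=\prod_i\mf s_i\times\mf z,
\end{equation}
where the $\mf s_i$ are finite-dimensional and simple, and $\mf z$ is abelian. The Lie algebra $\mf l$ surjects onto every finite product of the $\mf s_i$.

Let $N_{\le d}$ be the PBW filtration of $N$. For a $\mf d$-stable unital subalgebra $B\subset M^*$, let $B_{\ge a}$ be the ideal of elements vanishing on $N_{\le a-1}$, with $B_{\ge a}=B$ for $a\le0$. These ideals are $\mf l$-stable, and $\mf pB_{\ge a}\subset B_{\ge a-1}$.

\begin{prop}\label{prop:criterion}
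Let $\star=\sum_n\h^n\star_n$ be a deformation of such an algebra $B$. Assume that
\begin{itemize}
\item[(i)] $\star$ is commutative and associative with unit $1$, and $\mf d$ acts by derivations;
\item[(ii)] $B_{\ge a}\star_nB_{\ge b}\subset B_{\ge a+b-2n}$ for all $a,b,n$;
\item[(iii)] $\mf p\phi$ has finite-dimensional image in $B/B_{\ge a}$, for all $\phi\in B$ and all $a$.
\end{itemize}
Then there are linear forms $P_n$ on $B$ with $P_n(B_{\ge3n+1})=0$ such that
\begin{equation}\label{eq:T}
(T\phi)(u\one)=\sum_n\h^nP_n\big(S(u)\phi\big),\qquad u\in U(\mf d),
\end{equation}
defines a $\mf d$-equivariant algebra morphism $T=\sum_n\h^nT_n$ from $(B[[\h]],\star)$ to $M^*[[\h]]$, with $T_0$ the inclusion.
\end{prop}

\begin{proof}
The graded algebra $\gr B$ embeds in the graded dual of $S(\mf p/\mf l)$, and is stable under derivatives along $\mf p/\mf l$. Let $V\subset(\mf p/\mf l)^*$ be its part of degree one. By (iii), the first derivatives of an element of degree $a$ span a finite-dimensional space. This element is therefore a polynomial in finitely many linear forms, which can be taken to be its derivatives of order $a-1$. These lie in $V$, so $\gr B=S(V)$.

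We claim that each $B/B_{\ge a}$ is a semisimple $\mf l$-module. If $v\in V$, then $\mf lv$ is finite-dimensional by (iii). So $v$ has finitely many nonzero components in the product $\prod_i\mf s_i$ of~\eqref{eq:red}. Thus $V$, and hence $S(V)$, is locally finite. Suppose that $B/B_{\ge a}$ is locally finite, and let $v\in B/B_{\ge a+1}$. Choose a finite-dimensional subspace $E\ni v$ whose image in $B/B_{\ge a}$ is a submodule. By (iii), $\mf lE\subset E+E'$ with $E'\subset S^a(V)$ finite-dimensional, so $E+U(\mf l)E'$ is a finite-dimensional submodule. By induction every $B/B_{\ge a}$ is locally finite. Its finite-dimensional submodules are dual to quotients of $N_{\le a-1}$, hence semisimple. This proves the claim.

Let $\widehat B=\varprojlim B/B_{\ge a}$. By the claim there is an $\mf l$-equivariant section $s\colon V\to\widehat B_{\ge1}$. Give $\h$ the degree $3$. By (ii), $\star$ makes $\widehat B[[\h]]$ a complete filtered commutative algebra, with associated graded algebra $S(V)[\h]$. So $s$ extends to an $\mf l$-equivariant isomorphism of filtered $\kk[[\h]]$-algebras
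\[
\Big(\prod_aS^a(V)\Big)[[\h]]\cong(\widehat B[[\h]],\star).
\]
The augmentation of the left side gives an $\mf l$-invariant character $P=\sum_n\h^nP_n$ of $(B[[\h]],\star)$. It preserves filtrations, so $P_n(B_{\ge3n+1})=0$. In particular $P_0$ is the evaluation at $\one$.

The invariance of $P$ makes~\eqref{eq:T} well defined. The map $T$ is clearly equivariant, and it is multiplicative by the Leibniz rule.
\end{proof}

\section{The center of $\cO_\h(G)$}

A \emph{trivialization} is a $\kk[[\h]]$-algebra isomorphism $\id+\h T_1+\h^2T_2+\cdots$ from $(Z[[\h]],\star)$ to $Z[[\h]]$ with its undeformed product. It is \emph{continuous} if all the $T_n$ are, and then so is its inverse. By Proposition~\ref{prop:center}, Theorem~\ref{thm:intro} amounts to:

\begin{thm}\label{thm:main}
The algebra $(Z[[\h]],\star)$ has a trivialization, which can be chosen continuous in cases {\rm (a)} and {\rm (b)}.
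\end{thm}

We first prove this for an arbitrary compact pair, which covers case (a). Until Section~\ref{sec:bc}, $(\mf d,\mf l)$ is compact, $B$ is the algebra of smooth vectors in $M^*$, and $\cE$ consists of the subalgebras $\mf l+I$ with $I$ a finite-dimensional ideal of $\mf d$.

\subsection{The order of the product}

Let $\mf f\subset\mf d$ be the ideal of elements whose centralizer is open. For $\phi\in B$ and $v\in M$, define $\mu(\phi,v)\in\mf d$ by
\[
\langle\mu(\phi,v),y\rangle=\phi(yv).
\]
The map $\mu\colon B\ot M\to\mf d$ is equivariant, so its values lie in $\mf f$. Hence every $\phi\in B$ vanishes on $\mf f^\perp M$. Put $\mf q=\mf p+\mf f^\perp$. This is a subalgebra containing $\mf l$, and $\mf q^\perp=\mf n\cap\overline{\mf f}$.

\begin{lem}\label{lem:nilp}
The Lie algebra $\mf q^\perp$ acts locally nilpotently on $\mf d/\mf l$.
\end{lem}

\begin{proof}
Let $\xi\in\mf f$. The image of $\ad\xi$ is orthogonal to its kernel, which is open. So $[\xi,\mf d]$ is finite-dimensional modulo $\mf l$, and $(\ad\xi)^2$ has finite rank. There is thus a Fitting decomposition $\mf d=\mf d_0\oplus\mf d_1$, with $\ad\xi$ nilpotent on $\mf d_0$ and invertible on the finite-dimensional space $\mf d_1$. Since $[\mf d_0,\mf d_1]\subset\mf d_1$, the space $\mf d_1+[\mf d_1,\mf d_1]$ is a finite-dimensional ideal of $\mf d$. Therefore $\xi$ acts nilpotently on $\mf d/\mf f_0$, where $\mf f_0$ is the sum of all finite-dimensional ideals.

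As $\mf l$ is open, $\mf l\cap\mf f$ is dense in $\mf k=\mf l\cap\overline{\mf f}$. Let $v\in\mf d/\mf l$. Its annihilator in $\mf k$ is open, so it has a complement spanned by finitely many $\xi_j\in\mf l\cap\mf f$. By the PBW theorem, $E=U(\mf k)v$ lies in the sum of $\kk v$ and of the images of the $\xi_j$ on $\mf d/\mf l$. So $E$ is finite-dimensional, and $\mf k$ and $\mf l\cap\mf f$ have the same image in $\operatorname{End}(E)$.

Let $E_0=E\cap(\mf l+\mf f_0)/\mf l$. By the first paragraph, every element of $\mf k$ is nilpotent on $E/E_0$. The space $E_0$ lies in some $\mf e/\mf l=(\mf l/\mf e^\perp)^*$ with $\mf e\in\cE$, and on this space every element of $\mf n$ is nilpotent. So $\mf q^\perp=\mf n\cap\mf k$ acts on $E$ by nilpotent operators, and Engel's theorem applies.
\end{proof}

\begin{lem}\label{lem:filtration}
There is an exhaustive decreasing filtration $(F^a)_{a\in\mathbb Z}$ of $\mf d$ with $F^0=\mf q$, $(F^a)^\perp=F^{1-a}$ and $[F^a,F^b]\subset F^{a+b}$.
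\end{lem}

\begin{proof}
Put $\mf u=\mf q^\perp$, an ideal of $\mf q$. For $a\ge1$ let $F^a$ be the closure of the $a$-th term of the lower central series of $\mf u$, starting from $F^1=\mf u$. For $a\ge0$ put
\[
F^{-a}=(F^{a+1})^\perp=\{y\in\mf d\mid(\ad\mf u)^ay\subset\mf q\}.
\]
This is exhaustive by Lemma~\ref{lem:nilp}, and $[\mf u,F^c]\subset F^{c+1}$ for every $c$.

We must show that $\langle[F^a,F^b],F^c\rangle=0$ when $a+b+c=1$. This condition is symmetric in $a,b,c$, and it holds when two of them are positive. In particular $[F^c,F^{-c}]\subset F^0$ for $c\ne0$, and this also holds for $c=0$ since $\mf q$ is a subalgebra. It remains to treat two nonpositive indices. For $a,b\ge0$ the Leibniz rule gives
\[
(\ad\mf u)^{a+b}[F^{-a},F^{-b}]\subset\sum_c[F^c,F^{-c}]\subset\mf q,
\]
so $[F^{-a},F^{-b}]\subset F^{-a-b}$.
\end{proof}

\begin{prop}\label{prop:order}
For every compact pair, the product~\eqref{eq:star} satisfies condition {\rm (ii)} of Proposition~{\rm\ref{prop:criterion}}.
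\end{prop}

\begin{proof}
Choose the basis $x_i$ adapted to the filtration, with $x_i$ of degree $-d_i\le0$. Then $\xi^i\in F^{d_i}$, and we give it the degree $d_i$. Every term of $t$ now has total degree zero. So $(\phi\star_n\psi)(\one)$ is a finite linear combination of terms $\phi(u\one)\psi(u'\one)$, where $u$ and $u'$ are words in the $x_i$ and $\xi^i$ of total length $2n$ and of opposite degrees.

Consider a word of length $r$ and degree $d$ applied to $\one$. Move the letters of positive degree to the right, where they kill $\one$ because $F^1\subset\mf l$. Commutators shorten the word and preserve its degree. We obtain a combination of words of length at most $r$ and degree $d$, all of whose letters have nonpositive degree. Hence the result is zero if $d>0$. If $d=0$ it lies in
\[
U(\mf q)_{\le r}\one\subset N_{\le r}+\mf f^\perp M.
\]
So only terms in which $u$ and $u'$ both have degree zero contribute. It follows that $(\phi\star_n\psi)(\one)=0$ if $\phi\in B_{\ge a}$, $\psi\in B_{\ge b}$ and $a+b>2n$. To conclude, apply fewer than $a+b-2n$ elements of $\mf p$ to $\phi\star_n\psi$ and use the Leibniz rule.
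\end{proof}

\subsection{Pairs without simple ideals}

In this subsection we assume that $\mf l$ has no finite-dimensional simple ideal. Note that $\mf l/\mf r=\prod_i\mf s_i$ by linear compactness.

\begin{lem}\label{lem:finite}
Let $\mf u\subset\mf l$ be an open subalgebra.
\begin{itemize}
\item[(1)] There is a subspace $\mf p'\subset\mf p$ of finite codimension such that $\phi(\mf p'N)=0$ for all $\phi\in B^{\mf u}$.
\item[(2)] For each $d$, the image of $B^{\mf u}$ in $(N_{\le d})^*$ is finite-dimensional.
\end{itemize}
\end{lem}

\begin{proof}
First, the centralizer of $\mf r$ in $\mf l$ is contained in $\mf r$. Otherwise its image in $\prod_i\mf s_i$ would be a nonzero ideal, and would contain some $\mf s_i$. The preimage of $\mf s_i$ in the centralizer would be an ideal of $\mf l$ and a central extension of $\mf s_i$. Its derived algebra would then be a finite-dimensional simple ideal of $\mf l$.

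Let $\mf v=\mf u\cap\mf r$, and let $\mf c$ be the centralizer of $\mf v$ in $\mf l$. We claim that $\mf c\cap\mf n$ has finite codimension in $\mf c$. Since $\mf r/\mf v$ is finite-dimensional, the subspace
\[
\mf c_0=\{\xi\in\mf c\mid[\xi,\mf r]\subset\mf v\}
\]
has finite codimension in $\mf c$. It is normalized by $\mf u$. Moreover $[\mf c_0,\mf c_0]$ centralizes $\mf r$, so it lies in $\mf r$. For all but finitely many $i$, $\mf u$ surjects onto $\mf s_i$. For these $i$ the image of $\mf c_0$ in $\mf s_i$ is an abelian ideal, hence zero. So $\mf c_0\cap\mf r$ has finite codimension in $\mf c$. Finally, if $\xi\in\mf c_0\cap\mf r$ then $(\ad\xi)^3\mf l=0$. The image of $\xi$ in each $\mf l/\mf e^\perp$ is thus an ad-nilpotent element of the radical, and $\xi\in\mf n$. This proves the claim.

Let $E$ be the span of the $\mu(\phi,v)$ with $\phi\in B^{\mf u}$ and $v\in N$. Then $E\subset\mf u^\perp$, so $E\cap\mf l$ has finite codimension in $E$. Since $\mf v$ kills $\phi$ and $v$, we have $E\cap\mf l\subset\mf c$. By the claim, $E$ is finite-dimensional modulo $\mf n=\mf p^\perp$. So $\mf p'=\mf p\cap E^\perp$ satisfies (1).

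We prove (2) by induction on $d$, for all $\mf u$ at once. Let $y_1,\dots,y_r$ span a complement to $\mf p'$ in $\mf p$. The restriction of $\phi\in B^{\mf u}$ to $N_{\le d}$ is determined by $\phi(\one)$ and by the restrictions of the $y_j\phi$ to $N_{\le d-1}$. All the $y_j\phi$ lie in $B^{\mf u'}$, for an open subalgebra $\mf u'$ independent of $\phi$. The induction hypothesis applies to $\mf u'$.
\end{proof}

\begin{prop}\label{prop:nosimple}
If $\mf l$ has no finite-dimensional simple ideal, then $(Z[[\h]],\star)$ has a continuous trivialization.
\end{prop}

\begin{proof}
The three conditions of Proposition~\ref{prop:criterion} hold by Propositions~\ref{prop:B} and~\ref{prop:order} and Lemma~\ref{lem:finite}(1). Each $T_n$ is equivariant, so it preserves $B^{\mf l}=(M^*)^{\mf l}$. By Proposition~\ref{prop:B}, $T$ restricts to a trivialization.

Fix $u\in U(\mf d)$. Then $S(u)B^{\mf l}\subset B^{\mf u}$ for some open subalgebra $\mf u$. On $B^{\mf u}$, the form $P_n$ factors through the restriction to $N_{\le3n}$. By Lemma~\ref{lem:finite}(2) it therefore agrees there with the evaluation at some $v\in N_{\le 3n}$. Thus $(T_nf)(u\one)=f(uv)$ for all $f\in B^{\mf l}$, and $T_n$ is continuous.
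\end{proof}

\subsection{Simple ideals}

We return to an arbitrary compact pair. Let $\Sigma$ be the set of finite-dimensional simple ideals of $\mf l$.

\begin{lem}\label{lem:split}
The pair $(\mf d,\mf l)$ is an orthogonal product of compact pairs $(\mf d',\mf l')\times(\mf d'',\mf l'')$, where $\mf l'=\prod_{\mf s\in\Sigma}\mf s$ and $\mf l''$ has no finite-dimensional simple ideal. Moreover $\mf d'=\mf l'+\bigoplus_{\mf s}\mf d_{\mf s}$, where each $\mf d_{\mf s}$ is an ideal of $\mf d$ containing $\mf s$ as a Lagrangian subalgebra.
\end{lem}

\begin{proof}
Let $\mf s\in\Sigma$. Then $\mf l$ is the product of $\mf s$ and of its centralizer. So, as an $\mf s$-module, $\mf d/\mf l$ is the sum of $\mf s^*$ and of a trivial module. Hence $\mf d$ is locally finite over $\mf s$, and is the orthogonal sum of the invariants $\mf d^{\mf s}$ and of $\mf d_{\mf s}=[\mf s,\mf d]$. The latter is an extension of $\mf s^*$ by $\mf s$. For $y\in\mf d^{\mf s}$, the form $\langle[y,a],b\rangle$ on $\mf d_{\mf s}$ descends to an invariant skew-symmetric form on $\mf s^*$, so it vanishes. Thus $[\mf d^{\mf s},\mf d_{\mf s}]=0$. It follows that $\mf d^{\mf s}$ and its orthogonal $\mf d_{\mf s}$ are ideals. If $\mf s'\ne\mf s$ then $\mf s'\subset\mf d^{\mf s}$, so $\mf d_{\mf s'}$ is orthogonal to $\mf d_{\mf s}$.

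Let $x\in\mf d$ have component $x_{\mf s}$ in $\mf d_{\mf s}$. If $x_{\mf s}\notin\mf s$, then $[\mf s,x]$ has nonzero image in $\mf d_{\mf s}/\mf s$. These subspaces of $\mf d/\mf l$ are independent, and $[\mf l,x]$ is finite-dimensional modulo $\mf l$. So $x_{\mf s}\in\mf s$, that is $\langle x,\mf s\rangle=0$, for all but finitely many $\mf s$. Consequently every element of $\prod_{\mf s}\mf s$ is a summable family in $\mf l=(\mf d/\mf l)^*$. The sum $\sum_{\mf s}x_{\mf s}$ converges, and differs from $x$ by an element of $\mf d''=\bigcap_{\mf s}\mf d^{\mf s}$. This gives the decomposition. An ideal of $\mf l''=\mf l\cap\mf d''$ is an ideal of $\mf l$, so it cannot be finite-dimensional and simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for compact pairs]
Let $C=(M\ot M)_{\mf d}\cong M/\mf lM$, so that $Z=C^*$. By~\eqref{eq:caps}, $\star$ is the transpose of a cocommutative coproduct $\Delta_\h$ on $C[[\h]]$. Continuous trivializations are the transposes of trivializations of this coalgebra.

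In the notation of Lemma~\ref{lem:split} we have $M=M'\ot M''$ and $t=t'+t''$. Since $\Phi$ is group-like, $\Theta=\Theta'\Theta''$. So $(C,\Delta_\h)$ is the tensor product of $(C',\Delta'_\h)$ and $(C'',\Delta''_\h)$. The second factor is trivial by Proposition~\ref{prop:nosimple}.

For the first factor, choose an $\mf s$-stable complement to $\mf s$ in each $\mf d_{\mf s}$. Symmetrization identifies the undeformed coalgebra $C'$ with the restricted tensor product of the coalgebras $S(\mf s^*)_{\mf s}$. The graded dual of each of them is $S(\mf s)^{\mf s}$, a polynomial algebra by Chevalley's theorem. So $C'\cong S(W)$ is a cofree conilpotent cocommutative coalgebra.

The class of $\one\ot\one$ remains group-like for $\Delta'_\h$, and the coefficient of $\h^n$ in $\Delta'_\h$ raises the PBW degree by at most $2n$. Modulo $\h^k$, the iterated reduced coproduct with $r$ factors therefore kills elements of degree $d$ once $r>d+2k$. So $\Delta'_\h$ is conilpotent modulo every power of $\h$. By cofreeness, the projection $C'\to W$ lifts to a coalgebra morphism $(C'[[\h]],\Delta'_\h)\to S(W)[[\h]]$. It is the given isomorphism modulo $\h$, so it trivializes the first factor.
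\end{proof}

\subsection{Cases (b) and (c)}\label{sec:bc}

Now $\mf l$ is discrete and $\mf g=\mf l^*$. Let $\mf h\subset\mf d$ be the sum of all finite-dimensional $\mf l$-stable subspaces $E$ with $\dim[\mf d,E]<\infty$. The subalgebra $\langle E\rangle$ generated by such a subspace is $\mf l$-stable and lies in $E+[\mf d,E]$. We let $\cE$ be the directed family of the subalgebras $\mf l+\langle E\rangle$.

For $\phi\in M^*$ put $\phi^{(r)}(y_1,\dots,y_r)=\phi(y_1\cdots y_r\one)$. Let $B$ be the set of those $\phi$ for which every $\phi^{(r)}$ is the multilinear form defined by a tensor in the algebraic tensor power $\mf h^{\ot r}$. This is a $\mf d$-stable unital subalgebra of $A$.

\begin{lem}\label{lem:inB}
In case {\rm (b)} we have $A^{\mf l}=B^{\mf l}$. In case {\rm (c)} we have $Z=(\cO(G)\ot B)^{\mf d}$.
\end{lem}

\begin{proof}
In case (b), let $f\in A^{\mf l}$. The bilinear form $(u\one,v)\mapsto f(S(u)v)$ on $M$ is an element of $A\hot A$, so it has finite rank on $M_{\le r}\times M_{\le r}$. Hence, for each $i$, fixing $y_1,\dots,y_i$ in $f^{(r)}$ gives forms which span a finite-dimensional space $W_i$. Fixing one more variable defines a linear map $\mf d\to\Hom(W_i,W_{i+1})$, whose kernel has finite codimension. So $f^{(r)}$ has finite rank in each variable. It is also continuous in each variable, and therefore lies in $\mf d^{\ot r}$.

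Let $E_r$ be the smallest subspace with $f^{(r)}\in E_r^{\ot r}$. It is $\mf l$-stable, because $f^{(r)}$ is $\mf l$-invariant. Substituting a bracket $[x,y]=xy-yx$ for one variable shows that $[\mf d,E_r]\subset E_{r+1}$. Thus $E_r\subset\mf h$ and $f\in B$.

In case (c), let $z\in Z$ correspond to $f\in\cO(G)^{\mf l}$. The module $V=U(\mf d)f=U(\mf g)f$ is finite-dimensional, and $z\in V\ot A$. The kernel of the action on $V$ is an open ideal of finite codimension, so it is $I^\perp$ for a finite-dimensional ideal $I\subset\mf h$. The components of $z$ in $A$ are the functionals $\phi(u\one)=\lambda(uf)$ with $\lambda\in V^*$, and they satisfy $\phi^{(r)}\in I^{\ot r}$.
\end{proof}

Define $\star$ on $B$ by~\eqref{eq:star}, using the associator $\bar\Phi$. Each occurrence of $t$ now contracts two factors of the finite tensors $\phi^{(r)}\ot\psi^{(s)}$ by means of the invariant form. So the sums are finite, $\phi\star_n\psi\in B$, and $\mf d$ acts by derivations.

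An invariant element $z$ satisfies $(a\ot b)z=(1\ot bS(a))z$. By~\eqref{eq:bar}, we can therefore rewrite~\eqref{eq:cups} as
\begin{equation}\label{eq:msotstar}
z\star w=(m\ot\star)(z_{14}w_{23}),
\end{equation}
where $m$ multiplies the components of $z$ and $w$ in $\cO(G)$, and $\star$ multiplies their components in $A$. In case (b) we read this after evaluating the first variable at $\one$. It then says that $z\mapsto z(\one,\cdot)$ identifies $(Z[[\h]],\star)$ with $(B^{\mf l}[[\h]],\star)$.

\begin{proof}[Proof of Theorem~\ref{thm:main} in cases {\rm (b)} and {\rm (c)}]
For $\mf e\in\cE$, the submodule $U(\mf e)\one\subset M$ is the module $M$ of the finite-dimensional pair $(\mf e/\mf e^\perp,\mf l/\mf e^\perp)$. The subspace $N$ of that pair is $U(\mf n_{\mf e}^\perp)\one\subset N$.

Suppose that $\phi^{(r)},\psi^{(r)}\in\mf e^{\ot r}$ for $r\le d+2n$, which holds for $\mf e$ large. The corresponding tensors of the restrictions of $\phi$ and $\psi$ to $U(\mf e)\one$ are their images in $(\mf e/\mf e^\perp)^{\ot r}$. The projection $\mf e\to\mf e/\mf e^\perp$ preserves the form. So $\phi\star_n\psi$ agrees on $U(\mf e)_{\le d}\one$ with the product of the restrictions, computed in the finite-dimensional pair.

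Condition (ii) of Proposition~\ref{prop:criterion} now follows from Proposition~\ref{prop:order}. By Proposition~\ref{prop:B}, the commutativity, associativity and unit identities hold after evaluation at $\one$. By equivariance they hold everywhere, which gives (i). Condition (iii) is immediate from the definition of $B$.

Let $T$ be given by Proposition~\ref{prop:criterion}, and let $\phi\in B$. Choose a finite-dimensional $E\subset\mf h$ with $\phi^{(s)}\in E^{\ot s}$ for $s\le r+3n$. By~\eqref{eq:T}, $(T_n\phi)^{(r)}$ vanishes when one of its arguments is orthogonal to $E$, so it lies in $E^{\ot r}$. Thus $T$ is an equivariant isomorphism from $(B[[\h]],\star)$ to the undeformed algebra $B[[\h]]$.

In case (b), $T$ restricts to a trivialization on $B^{\mf l}$. It is continuous because $T_n$ lowers the order of vanishing at the identity by at most $3n$. In case (c), $\id\ot T$ is a trivialization, by Lemma~\ref{lem:inB} and~\eqref{eq:msotstar}.
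\end{proof}

\begin{rmk}\label{rmk:even}
If $\mf d$ is finite-dimensional then $B=A=M^*$ and $T$ is continuous, so $\id\hot T$ is defined on $\cO(G)\hot A$. The last argument therefore also covers Poisson Lie groups, for every associator.

This is worth noting because the proof of~\cite[Proposition~3.4]{Br} uses the identity $S^{\ot3}(\Phi)=\Phi^{-1}$, whose left side is $\bar\Phi^{-1}$. For even associators the normalization of duals needed there is due to Le--Murakami~\cite{LM}. Pulmann~\cite[Section~3.3]{Pu} shows that, at the level of chord diagrams, it exists only in the even case.
\end{rmk}

\section{The Duflo isomorphism}

We now deduce Corollary~\ref{cor:intro}. Let $\mf a=\mf g^*$ be a linearly compact Lie algebra, and regard the Lie coalgebra $\mf g$ as an abelian Lie bialgebra. Put $\widehat S^n=(S^n\mf g)^*$ and $\widehat S(\mf a)=\bigoplus_n\widehat S^n$. The product of $U(\mf a)$, transported to $S(\mf a)$ by symmetrization, is given by universal formulas in the bracket. It therefore extends continuously to maps $\widehat S^a\times\widehat S^b\to\bigoplus_{n\le a+b}\widehat S^n$. The resulting filtered algebra is $\widehat U(\mf a)$. Its center is $\widehat U(\mf a)^{\mf a}$, since $U(\mf a)$ is dense in each step of the filtration.

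\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Grade $\mf d$ by giving $\mf g$ the degree $1$ and $\mf l=\mf a$ the degree $0$. Then $t$ has degree $1$, so the product of $\cO_\h(G)=\big(\prod_n\widehat S^n\big)[[\h]]$ is homogeneous when $\h$ has degree $1$. It thus restricts to $\widehat S(\mf a)[\h]$, and can be specialized at $\h=1$.

For $a,b\in\mf a$, homogeneity gives $a\star b-b\star a=\pm\h[a,b]+c\h^2$ with $c\in\kk$. The evaluation at $\one\ot\one$ is a character vanishing on $\mf a$, so $c=0$. We obtain a morphism from $U(\mf a)$ to the specialized algebra. It extends continuously to $\widehat U(\mf a)$, and is bijective on associated graded spaces, so this extension is an isomorphism.

Let $Z^n=(\widehat S^n)^{\mf a}$. The subspace $\bigoplus_nZ^n$ is central in the specialized algebra by Proposition~\ref{prop:center}. It is the whole center, since the top component of a central element is invariant. It remains to find a homogeneous trivialization.

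Let $T$ be given by Theorem~\ref{thm:main}. The operator
\[
T^{-1}\circ\partial_\h\circ T=\partial_\h+\sum_k\h^kX_k
\]
is a derivation of $\star$. Replace each $X_k$ by its component which maps $Z^n$ to $Z^{n-k-1}$ for all $n$. Since $\star$ is homogeneous, this gives a derivation $D$ of degree $-1$ of $\big(\bigoplus_nZ^n\big)[\h]$. Each $f\in Z^n$ extends uniquely to an element $f+\h f_1+\dots+\h^nf_n$ killed by $D$, and $f_k\in Z^{n-k}$. By uniqueness, this extension takes the undeformed product to $\star$. Setting $\h=1$ gives the required isomorphism.
\end{proof}

\begin{rmk}
For $\mf a=\prod_i\mf{sl}_2$, the proof of Theorem~\ref{thm:main} only uses that each $S(\mf{sl}_2)^{\mf{sl}_2}$ is a polynomial algebra. The isomorphism can be taken to send each $c_i$ to its symmetrization. On each factor it differs from Duflo's map by the translation which cancels the constant responsible for the divergence.
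\end{rmk}

\begin{thebibliography}{99}

\bibitem{BP} J.~Bergen and D.~S.~Passman, Delta methods in enveloping rings, \emph{J. Algebra} \textbf{133} (1990), 277--312.

\bibitem{Bo} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem{Br} A.~Brochier, A Duflo star product for Poisson groups, \emph{SIGMA} \textbf{12} (2016), 088, arXiv:1604.08450.

\bibitem{Dr} V.~G.~Drinfeld, On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, \emph{Leningrad Math. J.} \textbf{2} (1991), 829--860.

\bibitem{Du} M.~Duflo, Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{10} (1977), 265--288.

\bibitem{ESS} D.~Erman, S.~V.~Sam and A.~Snowden, Big polynomial rings and Stillman's conjecture, \emph{Invent. Math.} \textbf{218} (2019), 413--439.

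\bibitem{EK1} P.~Etingof and D.~Kazhdan, Quantization of Lie bialgebras.~I, \emph{Selecta Math. (N.S.)} \textbf{2} (1996), 1--41.

\bibitem{EK2} P.~Etingof and D.~Kazhdan, Quantization of Lie bialgebras.~II, \emph{Selecta Math. (N.S.)} \textbf{4} (1998), 213--231.

\bibitem{Ko} M.~Kontsevich, Deformation quantization of Poisson manifolds, \emph{Lett. Math. Phys.} \textbf{66} (2003), 157--216; section numbers refer to arXiv:q-alg/9709040.

\bibitem{LM} T.~Q.~T.~Le and J.~Murakami, Parallel version of the universal Vassiliev--Kontsevich invariant, \emph{J. Pure Appl. Algebra} \textbf{121} (1997), 271--291.

\bibitem{Pu} J.~Pulmann, Pentagon equation in deformation quantization of character varieties, arXiv:2610.35446.

\bibitem{PS} J.~Pulmann and P.~\v{S}evera, Quantization of Poisson Hopf algebras, \emph{Adv. Math.} \textbf{401} (2022), 108310, arXiv:1906.10616.

\bibitem{STS} M.~A.~Semenov-Tian-Shansky, Dressing transformations and Poisson group actions, \emph{Publ. Res. Inst. Math. Sci.} \textbf{21} (1985), 1237--1260.

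\bibitem{Se} P.~\v{S}evera, Quantization of Lie bialgebras revisited, \emph{Selecta Math. (N.S.)} \textbf{22} (2016), 1563--1581, arXiv:1401.6164.

\end{thebibliography}

\end{document}
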